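\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\He}{\mathrm{He}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title{The sphere-packing bound at fixed distance\\ using linear and semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} Write $A(n,d)$ for the largest number of binary words of length $n$ at mutual distance at least $d$, and fix $t$. Johnson improved the sphere-packing bound on $A(n,2t+2)$ by a factor of about $1-r/n$, where $r\le t$ is the residue of $n$ modulo $t+1$. We prove a quantitative form of Lloyd's theorem, which gives a correction in terms of the distances from the Lloyd zeros to the even integers. For odd $n$ it is asymptotically always at least as strong as Johnson's. It shows that Preparata codes shortened up to three times are optimal up to a factor $1+1/n+O(n^{-3/2})$.

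We also show that Schrijver's semidefinite programming bound, and its extension to $k=o(n)$ points, cannot improve the leading term of the sphere-packing bound, or of the Johnson bound for constant weight codes of distance four.

\section{Introduction}

An \emph{$(n,d)$-code} is a set $C\subseteq\F_2^n$ whose distinct words have Hamming distance at least $d$. Its largest possible size is $A(n,d)$, or $A(n,d,w)$ if all words must have weight $w$. Throughout, $t\ge1$ is fixed, $n$ is large, and implied constants depend only on $t$ unless stated otherwise. As $A(n-1,2t+1)=A(n,2t+2)$, we consider only $d=2t+2$. An optimal code may then be taken to be \emph{even}, that is, to have only words of even weight. Put
\[
V:=\sum_{i=0}^t\binom{n-1}{i},\qquad \rho:=\frac{|C|V}{2^{n-1}},\qquad D:=n(1-\rho).
\]
We call $\rho$ the \emph{density} and $D$ the \emph{defect} of $C$. The sphere-packing bound says $\rho\le1$.

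The optimal density tends to $1$ for $t=1$ \cite{KP}, and for $t=2$ along the lengths of the Preparata codes \cite{Prep}. For $t\ge3$ it is unknown whether densities near $1$ occur at large lengths, although the corresponding covering problem has recently been solved (see \cite{Liu}). Johnson \cite{Johnson} showed that $D\ge r-O(1/n)$, where $r\in\{0,\dots,t\}$ is the residue of $n$ modulo $t+1$; see \cite{MEL} for refinements. For $t=1$, Best and Brouwer \cite{BB} solved the linear program of Delsarte \cite{Del}, with one inequality added. They deduced that Hamming codes stay optimal when shortened up to three times.

Let $K_k(x)$ be the Krawtchouk polynomials for length $n$. The \emph{Lloyd polynomial}
\[
L:=K_t+K_{t-2}+K_{t-4}+\cdots
\]
has distinct real zeros $x_1,\dots,x_t$, placed symmetrically about $n/2$. By Lloyd's theorem they are integers if $\rho=1$ \cite{MS}. Let $\psi$ be the even function of period $2$ with $\psi(y)=y(2-y)$ on $[0,2]$. It vanishes exactly on the even integers.

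\begin{theorem}\label{main}
Let $C$ be an even $(n,2t+2)$-code.
\begin{enumerate}
\item[(i)] If $n$ is even, then
\[
D\ge\min\Big\{4\sum_{j}\psi(x_j),\ 2\sum_j\big(\psi(x_j)+\psi(x_j+1)\big)\Big\}-O(n^{-1/2}),
\]
and the second entry of the minimum is at least $2t$.
\item[(ii)] If $n$ is odd, then
\[
D\ge\min_{0\le\lambda\le1}\Big\{t\lambda^2+4\sum_j\psi\big(x_j+\tfrac{\lambda}{2}\big)\Big\}-O(n^{-1/2}),
\]
and this minimum is at least $t$.
\end{enumerate}
\end{theorem}

For $t=1$ we have $x_1=n/2$, and the minima are $0,1,2,3$ for $n\equiv0,-1,-2,-3\pmod 4$. These are the values of Best and Brouwer, and shortened Hamming codes attain them. For $t=2$ we obtain the following.

\begin{theorem}\label{prep}
Let $n=4^m-i$ with $i\in\{1,2,3\}$, and put $c_1=3/7$, $c_2=c_3=1$. Then
\[
2^{n-4m}\le A(n,6)\le\Big(1+\frac{c_i}{n}+O(n^{-3/2})\Big)2^{n-4m}.
\]
\end{theorem}

The lower bound is the size of the shortened extended Preparata code. Johnson's bound gives $3,3,6$ in place of $c_1,c_2,c_3$.

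Semidefinite programming \cite{Sch,GMS,Polak} has improved many entries of the tables. Brouwer and Polak \cite{BP} used the programs $A_3$ and $B_4$ to prove uniqueness of several optimal constant weight codes. In Section~\ref{sdp} we recall a hierarchy $P_k$ with $P_3=A_3$ and $P_4=B_4$, and show that it does not change the leading term of the bounds.

\begin{theorem}\label{barrier}
\begin{enumerate}
\item[(i)] If $2\le k=o(n)$, then $P_k(n,2t+2)=(1-o(1))\,2^{n-1}/V$.
\item[(ii)] For all $k\ge2$ and $2\le w\le n/2-1$,
\[
\Big(1+\frac{2}{n-w-1}\Big)^{2-k}\frac{\binom nw}{n-w+1}\le P_k(n,4,w)\le\frac{\binom nw}{n-w+1}.
\]
\end{enumerate}
\end{theorem}

For $w$ near $n/2$ the Johnson bound in (ii) is about twice the lower bound of Graham and Sloane \cite{GS}. The same factor appears in the enumeration of matroids \cite{BPP}. By (ii), these programs cannot reduce it with $o(n)$ points.

These results fall short of the main questions in the area. We determine no new value of $A(n,d)$, and we do not decide whether the sphere-packing bound is asymptotically tight for $t\ge3$. Theorem~\ref{barrier} also does not cover the full quadruple bound $A_4$ of \cite{GMS}.

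Two ingredients of Theorem~\ref{main} are known. Replacing a double zero of a test polynomial by two neighbouring admissible points is a standard refinement of linear programming bounds; see for instance \cite{BDS}. The use of distances close to $n$ comes from \cite{BB}. The new point is that these distances force the even and the odd part of the dual distance distribution to satisfy Lloyd's equations separately, for every $t$.

\section{The dual distance distribution}

Let $C$ be an even $(n,2t+2)$-code with distance distribution $(a_i)_{i=0}^n$. Put $\mu(x):=2^{-n}\sum_i a_iK_x(i)$ for $0\le x\le n$. Delsarte's inequalities say that $\mu\ge0$. By orthogonality and $K_{n-k}(x)=(-1)^xK_k(x)$,
\[
\sum_x\mu(x)K_k(x)=a_k,\qquad \sum_x(-1)^x\mu(x)K_k(x)=a_{n-k}.
\]
Moreover $\mu(0)=\mu(n)=\rho/(2V)$. For a polynomial $Q$ write
\[
\E Q:=2^{-n}\sum_{x=0}^n\binom nxQ,\qquad
\langle Q\rangle:=\sum_{0<x<n}\mu(x)Q,\qquad
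\langle Q\rangle^*:=\sum_{0<x<n}(-1)^x\mu(x)Q.
\]

We regard all polynomials as polynomials in $z:=(n-2x)/\sqrt n$, and call them \emph{bounded} if their coefficients are $O(1)$. The polynomial $H_k:=k!\,n^{-k/2}K_k$ is monic and satisfies
\[
H_{k+1}=zH_k-k\Big(1-\frac{k-1}{n}\Big)H_{k-1}.
\]
So for fixed $k$ its coefficients differ by $O(1/n)$ from those of the Hermite polynomial $\He_k$. The $H_k$ are orthogonal for $\E$, and $\E H_k^2=k!+O(1/n)$. The formulas above become
\begin{align}
\langle H_k\rangle&=k!\,n^{-k/2}\Big(a_k-\big(1+(-1)^k\big)\binom nk\frac{\rho}{2V}\Big),\label{m1}\\
\langle H_k\rangle^*&=k!\,n^{-k/2}\Big(a_{n-k}-\big(1+(-1)^{n+k}\big)\binom nk\frac{\rho}{2V}\Big).\label{m2}
\end{align}
As $C$ is even, \eqref{m1} vanishes when $k$ is odd and \eqref{m2} vanishes when $n+k$ is odd.

Put $\ell:=t!\,n^{-t/2}L=\prod_j(z-z_j)$, where $z_j=(n-2x_j)/\sqrt n$, and let $\ell_j:=\ell/(z-z_j)$. The coefficients of $\ell-H_t$ are $O(1/n)$, so the $z_j$ and $\ell_j$ are bounded.

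\begin{lemma}\label{E}
Up to errors $O(1/n)$, and for $i\ne j$,
\[
\E\ell^2=\E\ell_j^2=\E(z\ell\ell_j)=t!,\qquad \E(\ell\ell_j)=\E(\ell_i\ell_j)=0.
\]
\end{lemma}
\begin{proof}
We have $\E\ell^2=t!+O(1/n)$, and $\E(\ell Q)=O(1/n)$ for bounded $Q$ of degree less than $t$. Both $\ell\ell_j$ and $\ell_i\ell_j$ have this form $\ell Q$, and $z\ell\ell_j=\ell^2+z_j\ell\ell_j$. Finally, $\sum_i\ell_i=\ell'$ has coefficients within $O(1/n)$ of those of $tH_{t-1}$. Since $\ell_j$ is monic of degree $t-1$,
\[
\E\ell_j^2=\E(\ell'\ell_j)+O(1/n)=t\,\E H_{t-1}^2+O(1/n)=t!+O(1/n).\qedhere
\]
\end{proof}

Next we consider distances close to $n$. The number $a_{n-k}$ is the average, over $c\in C$, of the number of code words at distance $k$ from the complement $\bar c$. Translated by $\bar c$, these words form a constant weight code in which no $(k-t)$-set lies in two words. So
\begin{equation}\label{john}
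a_{n-k}\le1\quad(k\le t),\qquad a_{n-k}\le\binom{n}{k-t}\Big/\binom{k}{t}\quad(k>t).
\end{equation}
For odd $n$ define
\[
\lambda(C):=1-a_{n-1}-\frac{(2t-1)!}{t!\,n^{t-1}}\,a_{n-2t+1}\quad(t\ge2),\qquad \lambda(C):=1-a_{n-1}\quad(t=1).
\]
Then $0\le\lambda(C)\le1$. Indeed, for $t\ge2$ a word $\bar c$ cannot have code words both at distance $1$ and at distance $2t-1$. By the count that gives \eqref{john}, either kind contributes at most $1$.

\begin{lemma}\label{mom}
Suppose $D=O(1)$, and let $Q$ be a bounded polynomial of degree at most $2t-1$.
\begin{enumerate}
\item[(a)] $\langle\ell^2\rangle=t!\,D/n+O(n^{-2})$ and $\langle Q\rangle=\E Q+O(1/n)$.
\item[(b)] If $n$ is even, then $\langle Q\rangle^*=a_n\E Q+O(1/n)$.
\item[(c)] If $n$ is odd, then $\langle\ell^2\rangle^*=0$, $\langle Q\rangle^*=O(n^{-1/2})$, and
\[
\langle\ell\ell_j\rangle^*=-t!\,\lambda(C)\,n^{-1/2}+O(n^{-3/2}).
\]
\end{enumerate}
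\end{lemma}
\begin{proof}
As $a_1=\dots=a_{2t}=0$, we have $\sum_x\mu(x)L^2=\E L^2=V$. Also $L(0)=|L(n)|=V$. So $\langle L^2\rangle=V(1-\rho)$, which gives the first claim, since $V=(1+O(1/n))\,n^t/t!$.

For the rest, expand $Q$ in the $H_k$. The coefficients are bounded, and that of $H_0$ is $\E Q$. By \eqref{m1}, $\langle H_0\rangle=1+O(1/n)$ and $\langle H_k\rangle=O(1/n)$ for $1\le k\le2t-1$. This proves (a).

By \eqref{m2} and \eqref{john},
\begin{equation}\label{size}
\langle H_k\rangle^*=O(n^{-k/2}+n^{k/2-t}).
\end{equation}
If $n$ is even, only even $k$ contribute. Then \eqref{size} is $O(1/n)$ for $2\le k\le2t-2$, while $\langle H_0\rangle^*=a_n+O(1/n)$. This proves (b).

If $n$ is odd, only odd $k$ contribute. As $\ell^2$ is an even polynomial in $z$, the first two claims of (c) follow. For $t=1$ the last claim is \eqref{m2} with $k=1$. Let $t\ge2$. The terms with $3\le k\le2t-3$ are $O(n^{-3/2})$. Using $\rho=1-O(1/n)$, the two remaining terms are, up to errors $O(n^{-3/2})$,
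\[
\langle H_1\rangle^*=\frac{a_{n-1}}{\sqrt n},\qquad
\langle H_{2t-1}\rangle^*=\frac{1}{\sqrt n}\Big(\frac{(2t-1)!}{n^{t-1}}\,a_{n-2t+1}-t!\Big).
\]
In $\ell\ell_j$ the coefficient of $H_{2t-1}$ is $1$, and that of $H_1=z$ is $\E(z\ell\ell_j)=t!+O(1/n)$. This gives the claim.
\end{proof}

\section{A quantitative Lloyd theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Both minima are at most $5t$, so we may assume $D\le5t$. For $e\in\{0,1\}$ put
\[
\langle Q\rangle_e:=\langle Q\rangle+(-1)^e\langle Q\rangle^*.
\]
This is nonnegative if $Q\ge0$ at all integers $x\equiv e\pmod2$.

Fix $\lambda\in[0,1]$ and put $\zeta:=-\lambda/\sqrt n$, so that $x=x_j+\lambda/2$ corresponds to $z-z_j=\zeta$. Choose integers $m_j\equiv e\pmod2$ with $m_j\le x_j+\lambda/2\le m_j+2$, and write
\[
\frac4n(x-m_j)(x-m_j-2)=(z-z_j)^2+s_j(z-z_j)-r_j .
\]
Here $s_j=O(n^{-1/2})$ and $r_j=O(1/n)$. Evaluating at $x=x_j+\lambda/2$ gives
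\begin{equation}\label{rs}
r_j-s_j\zeta=\frac1n\Big(\lambda^2+4\psi\big(x_j+\tfrac\lambda2+e\big)\Big).
\end{equation}
Each of these $t$ quadratics is nonnegative at the integers $x\equiv e\pmod 2$. Their product is
\[
\ell^2+\sum_j\big(s_j\ell\ell_j-r_j\ell_j^2\big)+\sum_{i<j}s_is_j\ell_i\ell_j+R,
\]
where $R$ has degree less than $2t$ and coefficients $O(n^{-3/2})$. Apply $\langle\cdot\rangle_e$. By Lemmas \ref{E} and \ref{mom} we have $\langle\ell_i\ell_j\rangle_e=O(n^{-1/2})$ for $i\neq j$, and $\langle R\rangle_e=O(n^{-3/2})$. Hence
\begin{equation}\label{key}
\langle\ell^2\rangle_e\ge\sum_j\big(r_j\langle\ell_j^2\rangle_e-s_j\langle\ell\ell_j\rangle_e\big)-O(n^{-3/2}).
\end{equation}

(i) Let $n$ be even and take $\lambda=0$. The two lemmas give $\langle\ell\ell_j\rangle_e=O(1/n)$ and
\[
\langle\ell_j^2\rangle_e=(1+(-1)^ea_n)\,t!+O(1/n).
\]
Add \eqref{key} for $e=0$ and $e=1$. The left-hand sides add up to $2\langle\ell^2\rangle$, so by \eqref{rs},
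\[
D\ge2\sum_j\big((1+a_n)\psi(x_j)+(1-a_n)\psi(x_j+1)\big)-O(n^{-1/2}).
\]
The sum is an affine function of $a_n\in[0,1]$, so it is smallest at an endpoint. This is the stated bound. For $0\le y\le1$ we have $\psi(y)+\psi(y+1)=1+2y(1-y)\ge1$, which gives the claim about $2t$.

(ii) Let $n$ be odd, and take $e=0$ and $\lambda=\lambda(C)$. Now
\[
\langle\ell^2\rangle_0=\langle\ell^2\rangle,\qquad \langle\ell_j^2\rangle_0=t!+O(n^{-1/2}),\qquad \langle\ell\ell_j\rangle_0=t!\,\zeta+O(1/n).
\]
So \eqref{key} and \eqref{rs} give
\begin{equation}\label{odd}
D\ge t\lambda^2+4\sum_j\psi\big(x_j+\tfrac\lambda2\big)-O(n^{-1/2}),\qquad\lambda=\lambda(C).
\end{equation}

It remains to bound the minimum from below. The value $\psi(y)$ is an increasing concave function of the distance from $y$ to the even integers. Hence $\psi(y)+\psi(y')\ge\psi(y+y')$. As $n$ is odd, for every $\lambda\in[0,1]$,
\[
\psi\big(x_j+\tfrac\lambda2\big)+\psi\big(n-x_j+\tfrac\lambda2\big)\ge\psi(1+\lambda)=1-\lambda^2 .
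\]
The map $x\mapsto n-x$ permutes the $x_j$. So the expression in (ii) is at least $t\lambda^2+2t(1-\lambda^2)\ge t$.
\end{proof}

\section{Shortened Preparata codes}

For $m\ge2$ the extended Preparata code is a $(4^m,6)$-code of size $2^{4^m-4m}$ \cite{MS}. Shortening it $i$ times gives an $(n,6)$-code of size $2^{n-4m}$, where $n=4^m-i$. Here $t=2$ and $V=1+\binom n2$, so this code has density
\[
\frac{n^2-n+2}{(n+i)^2}=1-\frac{2i+1}{n}+O(n^{-2}).
\]

\begin{proof}[Proof of Theorem \ref{prep}]
It suffices to show that every even $(n,6)$-code $C$ satisfies $D\ge2i+1-c_i-O(n^{-1/2})$. We may assume $D\le10$, so that \eqref{odd} applies when $n$ is odd. The Lloyd zeros are $\frac12(n\pm\sqrt{n-2})$. As $\sqrt{n-2}=2^m+O(n^{-1/2})$ and $4\mid2^m$, both zeros are congruent to $-i/2+O(n^{-1/2})$ modulo $2$.

For $i=2$, Theorem \ref{main}(i) gives $D\ge4-O(n^{-1/2})$. For $i=3$ and $i=1$, inequality \eqref{odd} gives respectively
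\begin{equation}\label{two}
D\ge6+4\lambda-O(n^{-1/2})\qquad\text{and}\qquad D\ge6-4\lambda-O(n^{-1/2}),
\end{equation}
where $\lambda=1-a_{n-1}-3a_{n-3}/n$. This settles $i=2,3$.

Let $i=1$, so that $3\mid n$. Call an even word a \emph{hole} if its distance to $C$ is at least $4$. There are $2^{n-1}(1-\rho)$ holes. For an odd word $y$, let $h(y)$ be the number of holes adjacent to $y$. If $y$ is adjacent to a code word, then $h(y)=0$. Otherwise the code words at distance $3$ from $y$ differ from $y$ in pairwise disjoint triples, and $h(y)$ is the number of coordinates outside these triples. So $3\mid h(y)$ for every odd word $y$. The same description shows that the average of $h(\bar c)$ over $c\in C$ is $\lambda n$.

Fix $c\in C$ and put $h=h(\bar c)$. Among the words at distance $2$ from $\bar c$, exactly
\[
\binom n2-\binom{n-h}{2}\ge\frac{h(n-1)}2
\]
are adjacent to one of the $h$ holes next to $\bar c$. Each such word $y$ has $h(y)\ge3$. Different $c$ give different $y$, since the words $\bar c$ have mutual distance at least $6$. Hence
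\[
n\,2^{n-1}(1-\rho)=\sum_yh(y)\ge3|C|\,\lambda\binom n2 ,
\]
so $D\ge3\lambda-O(1/n)$. Combine this with \eqref{two} and use $\max\{6-4\lambda,3\lambda\}\ge18/7=3-c_1$.
\end{proof}

\section{The semidefinite programming bound}\label{sdp}

Let $N$ be $\F_2^n$ or the set of its words of weight $w$. Consider nonnegative functions $f$ on the subsets of $N$ of size at most $k$, with $f(\emptyset)=1$ and $f(S)=0$ whenever $S$ has minimum distance less than $d$. For $|T|\le k-2$, let $M_T(f)$ be the matrix with entries $f(S\cup S')$, where $S$ and $S'$ run over the sets that contain $T$ and at most one further word. The bound $P_k(n,d)$, respectively $P_k(n,d,w)$, is the maximum of $\sum_{v\in N}f(\{v\})$ subject to $M_T(f)\succeq0$ for all such $T$.

This is a $k$-point bound in the sense of \cite{LMOV}. For $k=2$ it is Delsarte's bound, and for $k=3,4$ it gives the programs $A_3$ and $B_4$ as defined in \cite{BP}. The upper bounds in Theorem \ref{barrier} hold because $P_k\le P_2$, and Delsarte's bound implies the two bounds in question \cite{Del}. For the lower bounds we use a product solution. It has the form of Kirkwood's superposition approximation in statistical physics, and is similar to the solution used for random graphs in \cite{FK}. Let $J$ denote the all-ones matrix.

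\begin{lemma}\label{kirk}
Let $N'\subseteq N$, and let $G$ be a symmetric $N'\times N'$ matrix with entries in $[0,1+\delta]$, where $\delta\ge0$. Assume that $G_{uv}=0$ whenever $u$ and $v$ have distance less than $d$, including when $u=v$. Suppose that $p>0$ and $\varepsilon\geq 0$ satisfy
\[
I+p(G-J)\succeq\varepsilon I,\qquad(1-\varepsilon)(1+\delta)^{k-2}\le1 .
\]
Then $P_k\ge p|N'|$.
\end{lemma}
\begin{proof}
Put $f(S):=p^{|S|}\prod_{\{u,v\}\subseteq S}G_{uv}$ for $S\subseteq N'$, the product being over pairs of distinct words. Put $f(S):=0$ otherwise. If $f(T)=0$, then $M_T(f)=0$. Otherwise let $\gamma_v:=\prod_{u\in T}G_{uv}$. The nonzero rows of $M_T(f)$ are those of $T$ and of the sets $T\cup\{v\}$ with $v\in N'$ and $\gamma_v>0$. Let $\Gamma$ be the diagonal matrix of these $\gamma_v$, and restrict $G$ and $J$ to the same words. The Schur complement of the entry $f(T)$ is
\[
f(T)\,p\;\Gamma\big(\Gamma^{-1}+p(G-J)\big)\Gamma .
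\]
As $\gamma_v\le(1+\delta)^{k-2}$, we have $\Gamma^{-1}\succeq(1-\varepsilon)I$. So this matrix is positive semidefinite.
\end{proof}

\subsection{Constant weight codes}

\begin{proof}[Proof of Theorem \ref{barrier}(ii)]
Let $F$ be the matrix with entry $(-1)^j/\binom{n-w}{j}$ at each pair of words of weight $w$ and distance $2j$. It is a positive multiple of the last primitive idempotent of the Johnson scheme \cite{Del}, so $F\succeq0$. Put
\[
G:=J+(n-w)F-(n-w+1)I .
\]
Its entries vanish for $j=0$ and $j=1$. For $2\le j\le w\le n-w-2$ they differ from $1$ by at most $\delta:=2/(n-w-1)<1$. Define $\varepsilon$ by $1-\varepsilon=(1+\delta)^{2-k}$, and let $p:=(1-\varepsilon)/(n-w+1)$. Then
\[
I+p(G-J)=\varepsilon I+p(n-w)F\succeq\varepsilon I ,
\]
and Lemma \ref{kirk} applies with $N'=N$.
\end{proof}

\subsection{Unrestricted codes}

Let $\E_\gamma$ denote expectation for the standard Gaussian measure $\gamma$ on $\R$.

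\begin{lemma}\label{herm}
For $0<\rho<1$ there is an even polynomial, strictly positive on $\R$, of the form
\[
\sigma=1-\frac{\rho\,t!}{(2t)!}\He_{2t}+\sum_{i>2t}b_i\He_i .
\]
\end{lemma}
\begin{proof}
The vectors $(\E_\gamma\,\sigma\He_i)_{i=0}^{2t}$, with $\sigma$ a strictly positive polynomial, form a convex cone. We show that it contains $(1,0,\dots,0,-\rho\,t!)$. Averaging $\sigma(z)$ and $\sigma(-z)$ then proves the lemma.

Suppose not. By separation there is a nonzero polynomial $Q=\sum_{i\le2t}q_i\He_i$ such that $\E_\gamma Q\sigma\ge0$ for all such $\sigma$, while $q_0-\rho\,t!\,q_{2t}\le0$. Then $\E_\gamma QP^2\ge0$ for every polynomial $P$. Polynomials are dense in $L^2((1+|Q|)\gamma)$, so $Q\ge0$ on $\R$.

Let $h_j$ be the zeros of $\He_t$ and $\omega_j>0$ the weights of Gauss quadrature. This rule is exact for $Q-q_{2t}\He_t^2$, so $\sum_j\omega_jQ(h_j)=q_0-t!\,q_{2t}$. Hence
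\[
q_0-\rho\,t!\,q_{2t}=(1-\rho)\,\E_\gamma Q+\rho\sum_j\omega_jQ(h_j)>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}(i)]
Fix $0<\rho<1$ and take $\sigma$ from Lemma \ref{herm}. Its degree exceeds $2t$, since its leading coefficient is positive. Implied constants may now depend on $\sigma$. Let $N'$ be the set of even words and $p:=\rho/V$. For even words at distance $i$, let the entry of $G$ be
\[
0\quad(i\le2t),\qquad 1+\frac{i!\,b_i}{p\,n^{i/2}}\quad(i>2t),
\]
where $b_i=0$ for $i>\deg\sigma$. As $i$ is even, the entries with $i>2t$ are $1+O(1/n)$. The eigenvalues of $I+p(G-J)$ are values of the polynomial
\[
1-p\sum_{j=0}^{t}\frac{n^{j}}{(2j)!}H_{2j}+\sum_{i>2t}b_iH_i .
\]
It has the same degree as $\sigma$, and its coefficients tend to those of $\sigma$. So for large $n$ it is at least $\varepsilon:=\frac12\min\sigma>0$ on all of $\R$.

Since $\delta=O(1/n)$ and $k=o(n)$, we have $(1+\delta)^{k-2}\to1$. Lemma \ref{kirk} now gives $P_k(n,2t+2)\ge\rho\,2^{n-1}/V$ for large $n$. As $\rho<1$ was arbitrary, the theorem follows.
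\end{proof}

\end{document}
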